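\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,9in},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\title{A Bernstein theorem for Helfrich surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study critical points of the sum of the Willmore energy, $\lambda_1$ times the area and $\lambda_2$ times the enclosed volume. We prove that for $\lambda_1>0$ every entire graph in $\R^3$ solving the Euler--Lagrange equation is a plane. In particular there is no such graph when $\lambda_2\ne0$. Nothing is assumed about slope, curvature, growth or energy. We also show that closed star-shaped solutions are round spheres. For these surfaces the classification of McCoy and Wheeler therefore holds without its smallness hypothesis.
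\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Sigma\to\R^3$ be a smooth immersion of a connected oriented surface, with mean curvature $H$ (the sum of the principal curvatures) and tracefree second fundamental form $A^o$. The functional
\[
\mathcal W_{\lambda_1,\lambda_2}(f)=\frac14\int_\Sigma H^2d\mu+\lambda_1\mu(\Sigma)+\lambda_2\operatorname{Vol}\Sigma
\]
is Helfrich's energy \cite{H73} for a membrane with tension $\lambda_1$, pressure $\lambda_2$ and no spontaneous curvature. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
\BW_{\lambda_1,\lambda_2}(f):=\Delta H+H|A^o|^2-2\lambda_1H-2\lambda_2=0 .
\end{equation}
The solutions, compact or not, are called \emph{Helfrich surfaces}. They include the minimal surfaces when $\lambda_2=0$, and they are the Willmore surfaces when $\lambda_1=\lambda_2=0$.

Building on the gap theorem of Kuwert and Sch\"atzle \cite{KS01}, McCoy and Wheeler \cite{MW13} proved that a properly immersed solution with $\lambda_1\ge0$ is a plane or a round sphere if $\int|A^o|^2d\mu$ is small. Further rigidity results for closed surfaces are in \cite{BWW17}. Some hypothesis is needed, since every minimal surface solves the equation with $\lambda_2=0$.

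For constant mean curvature the classical hypothesis is not smallness but that the surface be a graph. Entire graphs are planes, by Bernstein \cite{B27} and Heinz \cite{H55}, and closed radial graphs are spheres, by Jellett \cite{J53}. At fourth order such statements are much harder. Entire Willmore graphs were shown to be planes under finite total curvature by Chen and Lamm \cite{CL13}, and under bounded slope by Chen, Lamm, Li and Wu \cite{CLLW}. Very recently Luo and Sun \cite{LS} removed all assumptions. We know of no such result in the presence of tension or pressure.

Our main result is the classification of \cite{MW13} for positive tension, with smallness replaced by the graph property.

\begin{thm}\label{main}
Let $\lambda_1>0$. Suppose $f:\Sigma\to\R^3$ is a smooth entire graph over $\R^2$, or a smooth closed surface which is strictly star-shaped and is oriented by its inward normal. Then:
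\begin{align*}
(\lambda_2<0)&\quad \BW_{\lambda_1,\lambda_2}(f)=0\text{ exactly when $f(\Sigma)$ is a sphere of radius }-2\lambda_1/\lambda_2,\\
(\lambda_2=0)&\quad \BW_{\lambda_1,\lambda_2}(f)=0\text{ exactly when $f(\Sigma)$ is a plane},\\
(\lambda_2>0)&\quad \BW_{\lambda_1,\lambda_2}(f)\not\equiv0 .
\end{align*}
\end{thm}

Almost all of the work concerns entire graphs. The proof also shows, in every dimension, that entire solutions of bounded curvature are minimal (Proposition \ref{bdd}).

\begin{rmk}
The sign of $\lambda_1$ matters. For $\lambda_1<0=\lambda_2$, small periodic solutions of $\kappa''+\frac12\kappa^3=2\lambda_1\kappa$ are the curvatures of buckled curves, and the cylinders over these are non-flat entire graphs solving \eqref{EL}. For $\lambda_1=\lambda_2=0$ our argument gives a different proof of the theorem of Luo and Sun. We do not settle the case $\lambda_1=0\ne\lambda_2$.
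\end{rmk}

We owe the starting point to \cite{CLLW}: on a graph, the conserved current of vertical translations crosses $\{H=0\}$ in one direction only, and this flux should control the curvature. The obstruction, analysed in \cite{LS}, is the cylinder over the free elastica, which can be arbitrarily finely wrinkled and yet has no flux. From \cite{LS} we also take the curvature scale $k$, the estimates of Lemma \ref{jac}, and the plan of classifying limits without flux. Luo and Sun estimate the flux of nearly cylindrical regions by a second order expansion which uses M\"obius invariance. That invariance is absent here, and we do not estimate this flux at all. We show instead that each wrinkle carries a monotone current of its own, which is small far from the ends of the wrinkle. Long wrinkles can then be subtracted from the conservation law together with their flux. What remains shows that all regions of high curvature are wrinkled (Theorem \ref{str}). Tension then bounds the horizontal length of every wrinkle, and with it the curvature.

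Section 2 contains notation and the conservation law. In Section 3 we study the current along a wrinkle, and in Section 4 we use it to control the geometry of an entire graph. Theorem \ref{main} is proved in Section 5. Two standard elliptic estimates are proved in Appendix A.

\section{Preliminaries}

Let $\nu$ be the unit normal, with $A=-d\nu$ and $\Delta f=H\nu$, and let $K$ be the Gauss curvature. Put $\tau=2\lambda_1$, $p=2\lambda_2$ and $L=\Delta+|A^o|^2$, so that \eqref{EL} reads
\begin{equation}\label{eq}
LH=\tau H+p .
\end{equation}
We always assume $\tau>0$ or $\tau=p=0$. Set
\[
k=\Big(|\nabla H|^2+\frac14|A|^4\Big)^{1/4},\qquad \sigma=\sqrt\tau+|p|/\tau ,
\]
with $\sigma=0$ in the Willmore case. Both scale as curvatures. Solutions are real analytic. If $k$ and $\sigma$ are bounded on a ball, Schauder theory bounds all derivatives of $A$ on smaller balls, so we may take smooth pointed limits. We pass to subsequences without comment.

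The coordinates are $(x,y,z)$, the projection to the $(x,y)$-plane is $\pi$, and $v=\IP{\nu}{e_3}$. We write $B_r$ for intrinsic balls, $D_r$ for discs in the plane, and $dl$ for arclength. Graphs carry the upward normal; reversing the normal only changes the sign of $p$. On a graph $v>0$ and $v\,d\mu=dx\,dy$. All surfaces in Sections 2--4 satisfy $v\ge0$.

The Gauss and Codazzi equations give
\begin{equation}\label{basic}
\Delta z=Hv,\qquad \nabla v=-A\nabla z,\qquad \Delta v=-|A|^2v-\IP{\nabla H}{\nabla z}.
\end{equation}
For a unit vector $e$ put $\phi_e=\IP\nu e+\frac12H\IP fe$ and $J_e=\phi_e\nabla H-H\nabla\phi_e$. By \eqref{basic} and the product rule (see \cite{R87,R08,CLLW}),
\begin{equation}\label{cons}
L\phi_e=\tfrac12\IP fe\,LH,\qquad \dv J_e=\IP\nu e\,LH .
\end{equation}
For $e=e_3$ we omit the subscript, so that $J=v\nabla H-H\nabla v-\frac12H^2\nabla z$. The \emph{flux} is the measure $m=v|\nabla H|\,dl$ on $\{H=0\}$. Since $J=v\nabla H$ on that set,
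\begin{equation}\label{flux}
\dv(\sgn(H)J)=2m+v\big(\tau|H|+p\sgn H\big)\mu .
\end{equation}

\begin{lem}\label{jac}
Suppose $\sigma\le2$ and $k\le2$ on a relatively compact ball $B_{2r}(q)$. For $q'\in B_r(q)$ and $0<\rho<r/2$,
\[
\sup_{B_r(q)}\big(v+|\nabla v|+|\nabla^2v|\big)\le C(r,\rho)\int_{B_\rho(q')}v\,d\mu .
\]
Moreover $|A|^2\le C(r)v$ at the zeros of $H$ in $B_r(q)$.
\end{lem}

The proof is in Appendix A.

Let $\kappa(\theta)$ solve $\kappa''+\frac12\kappa^3=0$ with $\kappa(0)=0$ and $\kappa'(0)=1$. Its zeros are the multiples of some $\ell>0$. The \emph{elastica cylinder} $\SE$ is the Willmore surface
\[
(\theta,y)\mapsto\Big(\frac12\int_0^\theta\kappa^2,\ y,\ \kappa(\theta)\Big),\qquad
\nu=\Big(-\kappa',0,\frac{\kappa^2}2\Big),\quad H=-\kappa,\quad k\equiv1 .
\]
We use the same name for its images under similarities. Its profile is the graph of a continuous periodic function over an axis. The inflection points lie on the axis, and there the profile is perpendicular to it. The nodal lines of $\SE$ thus lie in parallel tangent planes, at mutual distance $w_0$, say. A Willmore surface with $v\equiv0$ is part of a vertical plane or a vertical elastica cylinder.

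\begin{lem}\label{line}
On a connected Willmore surface, let $\gamma$ be a curve of simple zeros of $H$ along which $v=0$.
\begin{enumerate}
\item[(a)] Along $\gamma$ we have $A=0$, and $\gamma$ lies in a vertical tangent plane $\Pi$. The surface crosses $\Pi$ along $\gamma$, with $\{H>0\}$ on the side to which $\nu$ points.
\item[(b)] If $\gamma$ is straight, the half turn about $\gamma$ is a local symmetry of the surface.
\item[(c)] Either $v\equiv0$, or the horizontal coordinate of $\Pi$ is strictly monotone along $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{jac} gives $A=0$, so $\nu$ is constant along $\gamma$. At signed distance $t$ from $\gamma$ the height over $\Pi$ is $\frac16|\nabla H|t^3+O(t^4)$. This proves (a). The half turn preserves the Cauchy data along $\gamma$, so (b) follows from analyticity.

Since $v$ is minimal on $\gamma$, \eqref{basic} gives $\IP{\nabla H}{e_3}\le0$ there. As $\nabla H$ is normal to $\gamma$ in $\Pi$, the horizontal coordinate is monotone. By analyticity it is strictly monotone unless $\gamma$ is vertical. In that case the half turn takes $v$ to $-v$, so $v\equiv0$.
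\end{proof}

\begin{defn}
A point $q$ is \emph{$\eps$-wrinkled} if $k(q)>0$, $\sigma\le\eps k(q)$, and the following holds after dilation by $k(q)$. A neighbourhood of $q$ is a normal graph, of $C^6$ norm at most $\eps$, over an open ball of radius $1/\eps$ in a rigid copy of $\SE$, with $q$ over the centre.
\end{defn}

We take $\eps$ small and usually omit it. The condition is closed and passes to limits. At wrinkled points $|\nabla(1/k)|\le C\eps$. The letters $c,C$ denote positive constants, which are independent of $\eps$ until $\eps$ is fixed after Lemma \ref{cone}.

\section{Control of the current along a wrinkle}

A \emph{wrinkle} is an arc $\gamma$ of $\{H=0\}$ all of whose points are wrinkled. We parametrise it by $ds=k\,dl$, periodically if it is closed, and write $k(s)=k(\gamma(s))$. Let $n(s)\le\infty$ be the parameter distance from $s$ to the ends. The wrinkle is \emph{endless} if $n=\infty$.

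Follow the normal geodesics from $\gamma(s)$ in both directions to the next zeros $\gamma^\pm(s)$ of $H$. They sweep out two strips $S^\pm$, on which $\pm H>0$. We extend $s$ to be constant along these geodesics, and write $S[a,b]$ for the part of $S=S^+\cup S^-$ with $a\le s\le b$. All this is defined up to parameter distance $\eps^{-1/2}$ beyond the ends. By comparison with $\SE$, a point off the nodal set lies on at most two such geodesics, and $|\frac d{ds}\log k|\le C\eps$.

Put $V(s)=k(s)^2\int_{S[s-1,s+1]}v\,d\mu$ and define the \emph{horizontal length} $h[a,b]=\int_a^bV\,dl$.

\begin{lem}\label{hor}
For $a,b$ on a wrinkle, the horizontal length $h$ between them is at most $C$ times the arclength, and
\begin{equation}\label{hk}
|\pi\gamma(a)-\pi\gamma(b)|\le Ch,\qquad 1/k(b)\le C\big(1/k(a)+h\big).
\end{equation}
On a graph, choose at most two points on each maximal wrinkle. Suppose that all chosen points have $r\le1/k\le2r$ and lie on wrinkles of horizontal length at least $c_1r$. Then at most $C(c_1)(1+R/r)^2$ of them lie over a disc of radius $R$.
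\end{lem}

\begin{proof}
On $\gamma$ and $\gamma^+$ the squared horizontal speed is $v^2+\IP{\nabla H}{\nabla z}^2/|\nabla H|^2$. This is at most $CV^2$, by \eqref{basic} and Lemma \ref{jac}. The normals on the two curves are nearly opposite and have $v\ge0$, so they are nearly horizontal. Hence $|\pi\gamma^+-\pi\gamma|$ is comparable to $1/k$, and \eqref{hk} follows.

Each chosen point therefore lies on a subarc of horizontal length $cr$ on which $k$ is comparable to $1/r$. The strips along this subarc, extended by one unit of $s$, project onto area at least $cr^2$ within distance $Cr$ of the point. These sets have bounded overlap.
\end{proof}

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\chi'>0$ in between. Let $\chi_t=\chi(s-t)$, and define
\[
\Phi^\pm(t)=\int_{S^\pm}\IP J{\nabla\chi_t}d\mu,\qquad I=\Phi^+-\Phi^-,
\]
\[
\Psi(t)=k(t)^3\inf_{a\in\R}\int_{S[t-1,t+1]}|\phi-aH|\,d\mu .
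\]
We call $I$ the \emph{current}. Since $H=0$ on the sides of the strips, for every $a$
\begin{equation}\label{weak}
\Phi^\pm(t)=\int_{S^\pm}(\phi-aH)\big(2\IP{\nabla H}{\nabla\chi_t}+H\Delta\chi_t\big)d\mu .
\end{equation}
Thus $|\Phi^\pm|\le C\Psi\le Ck$. The divergence theorem gives
\[
\pm\frac{d\Phi^\pm}{dt}=\int_{\gamma\cup\gamma^\pm}\chi'(s-t)\,dm+\int_{S^\pm}\chi'(s-t)\,v\,(\tau|H|\pm p)\,d\mu .
\]
We have $|p|\le\eps\tau k$, and by Lemma \ref{jac} the integral of $\chi'v|H|$ over $S^\pm$ is at least $cV/k$. Hence
\begin{equation}\label{mono}
\pm\frac{d\Phi^\pm}{dt}\ge\int_{\gamma\cup\gamma^\pm}\chi'(s-t)\,dm+c\tau\frac Vk\ge0 .
\end{equation}
In particular $I$ is nondecreasing.

\begin{lem}\label{growth}
There is $T\ge1$ such that, for all small $\eps$, every wrinkle satisfies
\[
\Psi(t)\le C\Big(\sigma+\inf_\gamma k+2^{-n(t)/(2T)}k(t)\Big).
\]
\end{lem}

\begin{proof}
Call $t$ a \emph{peak} if $\Psi(t)>T\sigma$ and $\Psi\le2\Psi(t)$ on $[t-T,t+T]$. We claim that for large $T$ and small $\eps$, the numbers $\Phi^\pm(t)$ at a peak have the same sign and modulus at least $c\Psi(t)$.

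If not, take counterexamples with $T_i\to\infty$, $\eps_i\to0$ and $c_i\to0$. Normalise so that $t=0$, $k(0)=1$ and $\gamma(0)=0$. Put $\psi_i=(\phi-a_iH)/\Psi(0)$, where $a_i$ attains the infimum. The $a_i$ are bounded, so $L\psi_i\to0$ by \eqref{cons}. The optimal constants on overlapping pieces of $S$ differ by at most $C\Psi(0)$, so the integral of $|\psi_i|$ over $S[j-1,j+1]$ is at most $C(1+|j|)$ for large $i$. On $\gamma$ and $\gamma^\pm$ we have $\psi_i=v/\Psi(0)\ge0$, and \eqref{mono} bounds these boundary values locally in $L^1$. By Lemma \ref{L1}, the $\psi_i$ converge in $L^1_{\rm loc}$ up to the boundary to a solution of
\[
\psi_{\theta\theta}+\psi_{yy}+\tfrac12\kappa^2\psi=0\qquad\text{on }(-\ell,\ell)\times\R .
\]
Define $\Psi,\Phi^\pm$ for $\psi$ as above, using \eqref{weak}. Then $\Psi(0)=1$ and $\Psi\le2$. The functions $\Phi^\pm$ are bounded and monotone, and their increments dominate the nonnegative values of $\psi$ on the three lines.

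Translate $\psi$ to $y=\pm\infty$, subtracting multiples of $\kappa$. Every limit vanishes on $\{\theta=0\}$. By unique continuation it is odd in $\theta$, and so has $I=0$. Hence the monotone function $I$ of $\psi$ tends to zero at both ends, and $I\equiv0$. It follows that $\Phi^\pm$ are constant and $\psi$ vanishes on all three lines. On $(0,\ell)$ the first Dirichlet eigenvalue of $-\partial_\theta^2-\frac12\kappa^2$ is zero, with eigenfunction $\kappa$. As $\psi$ is odd and grows at most linearly, $\psi=\kappa\,(a+by)$. Here $b\ne0$ since $\Psi(0)=1$. Then $\Phi^+=\Phi^-\ne0$, a contradiction. This proves the claim.

By the claim and \eqref{mono}, a peak $t$ satisfies $c\Psi(t)\le\max|\Phi^\pm(s)|\le Ck(s)$ for every $s$ on the wrinkle. So if $\Psi(t)>C(\sigma+\inf k)$ then $t$ is not a peak, and $\Psi$ is more than twice as large at some point within distance $T$. Take $\eps$ so small that
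\begin{equation}\label{slow}
\Big|\frac d{ds}\log k\Big|\le\frac1{100T}.
\end{equation}
Repeating the step $j\le n(t)/T$ times gives $2^j\Psi(t)\le Ce^{j/100}k(t)$, and the lemma follows.
\end{proof}

Call a nodal domain $\Omega$ \emph{uniform} if, for every sequence of base points in $\overline\Omega$, the translates of $\Omega$ subconverge smoothly up to the boundary to a nodal domain whose boundary is nonempty and consists of simple zeros.

\begin{lem}\label{strip}
Let $\Omega\subset\{H>0\}$ be a nodal domain of a complete Willmore surface, or the strip $S^+$ of an endless wrinkle on a Willmore surface. Suppose that $\Omega$ is uniform, that the forms $*J_e$ are exact on $\overline\Omega$, and that $\partial\Omega$ consists of two curves in the planes $x=0$ and $x=w$, along which $\nu=\pm e_1$. Then $\Omega$ is part of an elastica cylinder.
\end{lem}

\begin{proof}
For $e\perp e_1$ the field $J_e$ vanishes on $\partial\Omega$, so a primitive $G$ of $*J_e$ is constant on each boundary curve. The difference of the two constants is linear in $e$. Choose a unit vector $e\perp e_1$ for which it is zero, and normalise $G=0$ on $\partial\Omega$. Since $J_e=-H^2\nabla(\phi_e/H)$, we have $\dv(H^{-2}\nabla G)=0$ in $\Omega$. By uniformity $G$ is bounded. If $\sup|G|>0$, the supremum is attained inside a limit domain, on whose boundary $G=0$. This contradicts the strong maximum principle. Thus $\phi_e/H$ is constant, and after a translation
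\begin{equation}\label{hyp}
2\IP\nu e+H\zeta=0,\qquad \zeta=\IP fe .
\end{equation}
The first term vanishes to second order on $\partial\Omega$, so $\zeta=0$ there. The boundary curves are therefore straight, with direction $e'=e_1\times e$. If $e'$ is vertical then $v\equiv0$ and we are done. Otherwise choose the sign of $e$ so that $\IP e{e_3}>0$.

By analyticity the half turn of Lemma \ref{line} extends to the universal cover of the complete surface, or exchanges $S^+$ and $S^-$. It replaces $\nu$ by $\nu-2\IP\nu{e'}e'$. Both normals have $v\ge0$, so $\IP\nu e\ge0$, and $\zeta\le0$ in $\Omega$. An interior zero of $\zeta$ would be a critical point at which $\IP\nu e=0$, which is impossible. So $\zeta<0$ in $\Omega$, and likewise in every limit domain.

Now \eqref{hyp} says that $\Omega$ is minimal in the hyperbolic half-space $\{\zeta<0\}$. So is the arch of an elastica cylinder which has the same two boundary lines. The dilates of this arch about the middle line foliate the half-space. Let $\lambda$ be the dilation factor, as a function on $\overline\Omega$; it equals $1$ on $\partial\Omega$. By uniformity, its supremum and infimum are positive, finite and attained on limit domains. If one of them differed from $1$, the tangency principle would put a limit domain inside a leaf which misses its boundary. Hence $\lambda\equiv1$.
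\end{proof}

\begin{lem}\label{cone}
Let $\gamma$ be an endless wrinkle on a Willmore surface, with $v=0$ on $\gamma$ and $\gamma^\pm$. Let $\alpha$ be the angle between the vertical planes $\Pi$, $\Pi^+$ of $\gamma$, $\gamma^+$. If $\alpha=0$, then $S^+$ is part of an elastica cylinder. If $\alpha>0$, then $\gamma$ and $\gamma^+$ are straight, they lie in one horizontal plane, and $k$ is unbounded. In both cases $\gamma$ is straight.
\end{lem}

\begin{proof}
By Lemma \ref{line} and comparison with $\SE$,
\begin{equation}\label{dist}
\operatorname{dist}(\gamma(s),\Pi^+)=\big(w_0+O(\eps)\big)/k(s)\quad\text{is monotone in }s .
\end{equation}
If $\alpha=0$ the distance is constant. Then $S^+$ is uniform and Lemma \ref{strip} applies.

Let $\alpha>0$. Suppose the distance is bounded, and take a limit in the direction in which it increases. The horizontal coordinate along $\gamma$ converges, so the limit of $\gamma$ is vertical. The limit surface has $v\equiv0$ and is part of an elastica cylinder, contradicting $\alpha>0$. So $\inf k=0$, and Lemma \ref{growth} gives $\Psi\equiv0$. Then $\phi/H$ is constant, and as after \eqref{hyp}, $z$ takes one constant value on $\gamma\cup\gamma^+$. These straight lines converge, so $k$ is unbounded by \eqref{dist}.
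\end{proof}

From now on $\eps$ is any fixed number small enough for the above. The next estimate says that the two strips beside a long wrinkle transport almost the same amount.

\begin{prop}\label{cancel}
For every $\delta>0$ there is $N$ such that on every wrinkle, if $n(s)\ge N$ then
\[
|I(s)|\le\delta\Big(\inf_\gamma k+2^{-n(s)/(8T)}k(s)\Big)+N\sigma .
\]
\end{prop}

\begin{proof}
Take counterexamples with $N\to\infty$, and put $Q=|I(s)|$. By Lemma \ref{growth} and \eqref{slow}, $\Psi\le CQ/\delta$ on $[s-N/2,s+N/2]$. On one half of this interval $|I|\ge Q$, by monotonicity. That half contains an interval of length $\sqrt N$ on which $I$ varies by $o(Q)$.

Rescale so that $k=1$ at the centre of this interval. Then $Q\le C$ and $\sigma/Q\to0$. By \eqref{mono} the flux on the three curves is $o(Q)$, so the limit is a wrinkle as in Lemma \ref{cone}. Its middle line is straight, and the half turn exchanges the two strips. As in Lemma \ref{growth}, the functions $(\phi-aH)/Q$ converge to a solution of $L\psi=0$ which vanishes on the middle line. This solution is odd under the half turn, as is $H$. By \eqref{weak} we get $I/Q\to0$ at the centre, a contradiction.
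\end{proof}

\section{Control of geometry by the flux}

\begin{prop}\label{class}
Let $\Sigma$ be a complete connected smooth pointed limit of entire graphs solving \eqref{eq} with $\sigma\to0$. If $k$ is bounded and $m=0$, then $\Sigma$ is a plane or an elastica cylinder.
\end{prop}

\begin{proof}
Pointed limits of $\Sigma$ satisfy the same hypotheses. Three properties are inherited from the graphs.

First, $\pi$ is injective on $\{v>0\}$, so the integral of $v$ over $\pi^{-1}(D)$ is at most the area of $D$. Second, two compact curves in $\Sigma$ must meet if they \emph{cross}, by which we mean that their projections intersect stably under small perturbations. Third, the forms $*J_e$ are exact. Indeed, on a graph a period is the integral of $\IP\nu e(\tau H+p)$ over a disc, and this equals $\tau$ and $p$ times boundary integrals.

We may assume that $\Sigma$ is not a plane and $v\not\equiv0$. Then $H\not\equiv0$, by Osserman's theorem \cite{O59} that a complete minimal surface whose normals omit an open set is a plane. All zeros of $H$ are simple. For at a zero of order $j\ge2$, there are $j$ nodal curves meeting transversally \cite{C76}. By Lemma \ref{line} the height over the tangent plane vanishes to third order along each of them. It therefore vanishes to order $3j$ at the point, and $H$ vanishes to order $3j-2>j$.

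\emph{Step 1: walls.} Suppose $q_j$ leaves every compact set while $\pi(q_j)$ stays bounded. The integral of $v$ over each ball of fixed radius about $q_j$ tends to zero. So vertical translates based at $q_j$ converge to a vertical cylinder over a straight line or an elastica. We call this curve a \emph{wall}. It lies in the closure of $\pi(\Sigma)$. Also $\pi(\Sigma)$ lies on one side of it, since a path joining the two sides would cross curves near $q_j$ without meeting them. Consequently all walls have parallel axes, there is at most one on each side of $\pi(\Sigma)$, and $\pi$ is proper over their complement. Points with $v>0$ do not project to walls.

\emph{Step 2: each nodal domain has at most two boundary curves.} By Lemma \ref{line}, a nodal curve $\gamma$ projects onto an open interval of a line. A finite endpoint of this interval lies on a wall tangent to the line. The wall is not straight, because $\Sigma$ has points on both sides of the line. So the endpoint is an inflection point of an elastica wall.

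We claim that, after a rotation about $e_3$, each nodal curve $\gamma$ lies in a plane $x=x_\gamma$, and
\begin{equation}\label{sep}
\text{no path in $\Sigma\setminus\gamma$ joins $\{x<x_\gamma\}$ to $\{x>x_\gamma\}$.}
\end{equation}
If all nodal curves project onto full lines, this holds because disjoint curves cannot cross.

Otherwise some nodal curve ends on an elastica wall, whose axis we take parallel to $e_1$. Every nodal curve with a finite endpoint then lies in a plane $x=\text{const}$, and runs across the whole region bounded by the wall or walls. A nodal curve over a full line would be parallel to the axis and would cross these, so there is none. Suppose a path violates \eqref{sep}. We may assume $v>0$ at its endpoints. At each finite end, attach to a far point of $\gamma$ a long curve which is disjoint from the path and whose projection is close to the wall. The path crosses the union of these curves with a long subarc of $\gamma$, a contradiction.

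By \eqref{sep} and Lemma \ref{line}(a), distinct nodal curves have distinct values $x_\gamma$. Also $x_\gamma$ is an extreme value of $x$ on each domain adjacent to $\gamma$. This proves the assertion of this step.

\emph{Step 3: there are exactly two.} Let $\Omega$ be a nodal domain, say with $H>0$. We first show that
\begin{equation}\label{area}
\mu(\Omega\cap B_R)\le CR^2\qquad\text{for large }R,
\end{equation}
where $B_R$ is centred over the origin at height zero. Let $\xi(x,y)\ge0$ have compact support off the walls, and let $g=\min\{(z+R)_+,2R\}$. Multiply $\Delta z=Hv\ge0$ by $g\xi$ and integrate over $\Omega$. We have $|\IP{\nabla z}{\nabla\xi}|\le v|D\xi|$, and on $\partial\Omega$ the conormal derivative of $z$ times $dl$ is $\pm dy$. Hence
\[
\int_{\Omega\cap\{|z|<R\}}\xi|\nabla z|^2d\mu\le2R\int|D\xi|\,dx\,dy+2R\int_{\partial\Omega}\xi\,|dy| .
\]
We can let $\xi$ increase to $1$ on $D_R$ minus the walls with the right side at most $CR^2$. Since $1-|\nabla z|^2\le v$, this gives \eqref{area}.

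Put $P=|A|+|\nabla\log H|$. For compactly supported Lipschitz functions $\zeta$ vanishing on $\partial\Omega$,
\begin{equation}\label{stab}
\int_\Omega P^2\zeta^2d\mu\le C\int_\Omega|\nabla\zeta|^2d\mu .
\end{equation}
Indeed, testing $LH=0$ with $\zeta^2/H$ bounds the terms $|A^o|^2$ and $|\nabla\log H|^2$. Further $|A|^2=2|A^o|^2+2K$, and $|\int K\zeta^2|\le C\int|A||\zeta||\nabla\zeta|$ because the area form of the hemisphere is exact. If $\partial\Omega$ were empty, \eqref{area}, \eqref{stab} and a logarithmic cutoff would give $A=0$.

Suppose $\partial\Omega$ is a single curve $\gamma$, with $\nu=e_1$ on it. Put $F(R)=R\int_{\gamma\cap B_R}|\nabla H|\,dl$, and let $\eta$ be a standard cutoff between $B_R$ and $B_{2R}$. Since $\dv J_{e_1}=0$ and $|J_{e_1}|\le CHP$, testing with $\eta^3$ gives
\[
F(R)\le C\int_\Omega HP\eta^2d\mu .
\]
In particular $F(R)\le CR^2$. Let $\lambda=\Lambda/R$. Testing $\Delta H\le0$ with $(\lambda-H)_+\eta^2$ gives
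\[
\int_{\Omega\cap\{H<\lambda\}}|\nabla H|^2\eta^2d\mu\le2\lambda\int_\gamma|\nabla H|\eta^2dl+4\lambda^2\int_\Omega|\nabla\eta|^2d\mu .
\]
With $\zeta=\eta\min\{H/\lambda,1\}$ in \eqref{stab}, we get $E:=\int_\Omega P^2\zeta^2\le C(F(2R)/\Lambda+1)$. Splitting $\Omega$ at $H=\lambda$,
\[
F(R)\le C\big(E+\Lambda\sqrt E\big)\le CF(2R)/\Lambda+C\Lambda^2 .
\]
Fix $\Lambda$ with $C/\Lambda\le\frac18$ and iterate. Then $F$ is bounded, so $\nabla H=0$ on $\gamma$, which is false.

Thus $\Omega$ lies in a slab $0\le x\le w$. It is bounded by curves $\gamma,\gamma'$ in the two faces, on which $\nu=e_1$ and $\nu=-e_1$.

\emph{Step 4: $\Omega$ is uniform.} By the previous steps, applied to the limits, it suffices to show that no limit based at points $q_j\in\overline\Omega$ is a plane. Such a plane must have $\nu=\pm e_1$. Otherwise it would leave the slab, and so would contain limits of points of $\partial\Omega$, where $\nu=\pm e_1$. If $y(q_j)$ were bounded, we would get a straight wall inside the slab, although $\Sigma$ has points on both sides of the slab. So we may assume $y(q_j)\to+\infty$, and then $y\to+\infty$ along both $\gamma$ and $\gamma'$.

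A wall arising from points of $\overline\Omega$ is, as just seen, an elastica. Its nodal normals are $\pm e_1$, so $y$ is bounded on it. Hence $\overline\Omega\cap\{y=y_0\}$ is compact for large $y_0$. For a regular value $y_0$ within distance $1$ of $y(q_j)$, this set contains an arc from $\gamma$ to $\gamma'$, and so a point $q_j'$ with $\IP\nu{e_1}=0$. The limit based at $q_j'$ is not a plane. Its nodal domains therefore have two boundary curves with opposite normals. So $\gamma$ and $\gamma'$ are joined through $q_j'$ by a path of bounded length, which we extend a fixed amount beyond both faces of the slab. The nearly flat region about $q_j$ contains a curve of bounded length, in the direction $e_2$, which crosses this path. The two must meet, so $q_j$ and $q_j'$ stay at bounded distance. This is impossible, as only one of the two limits is a plane.

Lemma \ref{strip} and analyticity complete the proof.
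\end{proof}

\begin{defn}
A point $q$ is \emph{$M$-active with radius $r$} if $H(q)=0$, $v(q)\ge1/M$, $|\nabla H(q)|\ge1/(Mr^2)$, and $k+\sigma\le1/r$ on $B_r(q)$.
\end{defn}

Through such a point passes a nodal arc of length $cr$ on which $v|\nabla H|\ge c/r^2$, where $c=c(M)$. We call it the \emph{active arc}.

\begin{prop}\label{active}
There is $M$ with the following property. On an entire graph solving \eqref{eq}, let $q$ be a non-wrinkled point with $k(q)>M\sigma$. Then within distance $M/k(q)$ of $q$ there are a non-wrinkled point $q'$ and an $M$-active point whose radius $r$ satisfies $1/(Mk(q'))\le r\le1/k(q)$.
\end{prop}

\begin{proof}
Take counterexamples with $M\to\infty$. Starting from $q$, move to a non-wrinkled point with more than twice the value of $k$ whenever there is one within distance $M/(4k)$. This process stops at a point $q'$ within distance $M/(2k(q))$. Rescale so that $k(q')=1$. Then $\sigma\to0$, and all points of $B_{M/4}(q')$ with $k>2$ are wrinkled. Thus $1/\max\{k,2\}$ is $C\eps$-Lipschitz on this ball, and we obtain a limit $\Sigma_\infty$ which is complete for the metric $\max\{k,2\}^2g$.

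A simple zero of $H$ with $v>0$ on $\Sigma_\infty$ would give active points on the graphs. So $m=0$ on $\Sigma_\infty$. If $k$ is bounded there, Proposition \ref{class} shows that $\Sigma_\infty$ is an elastica cylinder. Then $q'$ is eventually wrinkled, a contradiction.

Otherwise take a nodal point $q_0$ of $\Sigma_\infty$ with $k>10$, and let $\alpha$ be the angle between the planes of its nodal curve $\gamma$ and of $\gamma^+$. If $\alpha=0$, then $\gamma$ is an endless wrinkle by \eqref{dist}. Lemma \ref{cone} and analyticity make $k$ constant on $\Sigma_\infty$, which it is not. So $\alpha>0$. In the direction in which the distance \eqref{dist} decreases, $\gamma$ remains a wrinkle for infinite parameter length. Along it $k\to\infty$, for otherwise a further limit would contradict Lemma \ref{cone}.

Return to the graphs, at a point $q_1$ of the approximating wrinkle where $k(q_1)$ is large. The wrinkle extends for arclength $1$ on both sides of $q_1$, and contains a point close to $q_0$. By \eqref{slow}, the term $2^{-n/(2T)}k$ in Lemma \ref{growth} is at most $C$ divided by the arclength to the nearest end. So $\Psi\le C$ within arclength $\frac12$ of $q_1$, with $C$ independent of $q_1$. By \eqref{mono} the flux on the three curves is bounded there. By Lemma \ref{jac}, along $\gamma$ and $\gamma^+$,
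\begin{equation}\label{straight}
\int\Big|\frac{d\nu}{dl}\Big|^2dl\le C\int v|\nabla H|\,dl\le C .
\end{equation}
Hence there is $l_0>0$, independent of $q_1$, such that the angle between the tangent planes on $\gamma$ and $\gamma^+$ is at least $\alpha/2$ within arclength $l_0$ of $q_1$.

Let $w$ be the distance from a point of $\gamma$ to the nearby part of $\gamma^+$, so that $w=(w_0+O(\eps))/k$. Consider the points within arclength $l_0$ of $q_1$ at which $k\ge k(q_1)/2$. As $k(q_1)\to\infty$, rescalings at these points converge to wrinkles as in Lemma \ref{cone}, with angle at least $\alpha/2$. So $|dw/dl|\ge\alpha/4$ at all such points once $k(q_1)$ is large. In the direction in which $w$ decreases, $k$ stays above $k(q_1)/2$, and $w$ reaches zero within arclength $C/(\alpha k(q_1))<l_0$. This is impossible on a smooth surface.
\end{proof}

\begin{thm}\label{str}
For every sufficiently small $\eps$ there is $\Lambda_0$ such that, on every entire graph solving \eqref{eq}, all points with $k>\Lambda_0\sigma$ are $\eps$-wrinkled.
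\end{thm}

\begin{proof}
Suppose not. Select points as in the last proof, now using distance in the plane, and rescale. We obtain entire graphs $\Sigma_i$ with $\sigma\to0$, each with a non-wrinkled point over the origin at which $k=1$, and such that $k\le2$ at all non-wrinkled points over $D_i$. Below $R$ is fixed and $i\to\infty$.

\emph{Step 1: counting active points.} Among the $M$-active points of radius at least $1/(2M)$, select greedily, in order of increasing dyadic radius, points over $X_j\in\R^2$ with radii $r_j$ such that the discs $D_{r_j}(X_j)$ are disjoint. Put
\[
\SA(R)=\sum_{|X_j|\le R,\ r_j\le R}\frac1{r_j}.
\]
Let $q$ be a non-wrinkled point, or a limit of such points, over $D_{5R}$, with $k(q)\ge1/R$. By Proposition \ref{active} there is $j$ with
\begin{equation}\label{near}
r_j+|X_j-\pi(q)|\le C/k(q).
\end{equation}
In particular, for large $R$ and $i$,
\begin{equation}\label{poly}
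c\le\SA(R)\le CR^2 .
\end{equation}
We shall prove that for every small $\delta>0$
\begin{equation}\label{key}
\SA(R)\le C\delta\,\SA(5R)+C_\delta/R+o(1).
\end{equation}
Choosing $\delta$ small and then $R_0$ large, this gives $\SA(5R)\ge100\,\SA(R)$ for each $R\ge R_0$ and large $i$. A fixed number of iterations then contradicts \eqref{poly}.

\emph{Step 2: subtracting the wrinkles.} Take $N$ from Proposition \ref{cancel}, and let $\Lambda\ge1/\delta$ be large. Call a point $s$ of a maximal wrinkle \emph{deep} if its horizontal distance along the wrinkle to each end is at least $\Lambda/k(s)$. By Lemma \ref{hor} and \eqref{slow}, deep points satisfy
\begin{equation}\label{deep}
e^{n(s)/(100T)}\ge c\Lambda .
\end{equation}
We choose $\Lambda$ so that this implies $n\ge N+4$. For a wrinkle $\gamma$ with deep points, let $[a,b]$ be their convex hull and put $\beta_\gamma=\chi_a-\chi_b$ on its strips. Here $a$ or $b$ may be infinite, and $\beta_\gamma=1$ if $\gamma$ is endless. The finite ones among $a,b$ are called \emph{cuts}. Define
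\[
\omega=1-\frac12\sum_\gamma\beta_\gamma .
\]
The sum is locally finite, and $0\le\omega\le1$ off the nodal set.

Let $\eta(x,y)$ be a cutoff between $D_{2R}$ and $D_{3R}$ with $|D\eta|\le C/R$. Test \eqref{flux} with $\eta$. Then subtract one half of the identities obtained by testing $\dv J=v(\tau H+p)$ with $\pm\eta\beta_\gamma$ on each strip $S^\pm$. The result is
\begin{multline}\label{sub}
\int\eta\,\omega_0\,dm+\int\eta\,\omega\,v\,(\tau|H|+p\sgn H)\,d\mu\\
=-\int\omega\sgn(H)\IP J{\nabla\eta}d\mu+\frac12\sum_\gamma\int_S\eta\sgn(H)\IP J{\nabla\beta_\gamma}d\mu ,
\end{multline}
where $\omega_0\ge0$ is the sum of the two one-sided limits of $\omega$ on the nodal set. The second integral on the left is at least $-C|p|R^2=o(1)$.

We have $\omega_0=2$ on every active arc counted in $\SA(R)$. Otherwise the arc would meet $\gamma$ or $\gamma^\pm$ at a parameter $s$ with $\beta_\gamma>0$. Then $k(s)$ is comparable to $1/r_j$, and \eqref{mono} gives $I(s+2)-I(s-2)\ge ck(s)$. For small $\delta$ and large $i$ this contradicts Proposition \ref{cancel}. So the left side of \eqref{sub} is at least $c\SA(R)-o(1)$.

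\emph{Step 3: the first term on the right.} The function
\[
\rho(X)=\min\Big\{R,\ \min_j\big(r_j+|X-X_j|\big)\Big\}
\]
is $1$-Lipschitz. By \eqref{near}, $\rho\le C/k$ at non-wrinkled points over $D_{5R}$. We claim that if $q$ lies over $D_{3R}$ and $\omega(q)>0$, then $k\le C_\Lambda/\rho$ on the ball of radius $\rho/C_\Lambda$ about $q$, where $\rho=\rho(\pi q)$.

If $q$ is not wrinkled, this holds because $1/k$ is $C\eps$-Lipschitz along any geodesic towards $q$ until the geodesic leaves the wrinkled set. If $q$ is wrinkled, then $\omega(q)>0$ implies that within distance $C/k(q)$ there is a nodal point which is not wrinkled or not deep. By \eqref{hk}, there is then a non-wrinkled point within distance $C\Lambda/k(q)$ in the plane, with $1/k\le C\Lambda/k(q)$. So $\rho\le C\Lambda/k(q)$, and the claim follows.

Now $|\IP J{\nabla\eta}|\le C(k^2v+k|\nabla v|)/R$. Lemma \ref{jac} at scale $\rho/C_\Lambda$ and Fubini's theorem bound the first term on the right of \eqref{sub} by
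\[
\frac{C_\Lambda}R\int_{D_{4R}}\rho^{-2}dx\,dy\le\frac{C_\Lambda}R\Big(1+\sum_{|X_j|\le5R,\ r_j\le R}\Big(1+\log\frac R{r_j}\Big)\Big).
\]
There are at most $C\vartheta^{-2}$ indices with $r_j\ge\vartheta R$. The others contribute at most $C_\Lambda\vartheta\log(1/\vartheta)\SA(5R)$. For small $\vartheta$ the total is at most $\delta\SA(5R)+C_\delta/R$.

\emph{Step 4: the cuts.} Each cut $a$ contributes at most $Ck(a)$ to the last sum in \eqref{sub}. It also contributes at most $|I(a)|+C/R$, as one sees by freezing $\eta$ at $\gamma(a)$. Only cuts whose piece $S[a-1,a+1]$ meets the support of $\eta$ contribute. By the counting in Lemma \ref{hor}, summed over dyadic scales, those with $k(a)\le\Lambda^2/R$ contribute at most $C_\Lambda/R$ in total.

Let $k(a)>\Lambda^2/R$. Some end $q$ of the wrinkle has horizontal distance exactly $\Lambda/k(a)$ from $a$. By \eqref{hk}, $q$ lies over $D_{4R}$, its wrinkle has horizontal length at least $c/k(q)$, and
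\[
k(q)\ge k(a)/(C\Lambda)\ge\Lambda/(CR).
\]
By \eqref{deep}, $2^{-n(a)/(8T)}k(a)\le C\Lambda^{-8}k(a)\le k(q)$. So Proposition \ref{cancel} gives
\[
|I(a)|+C/R\le C\delta\,k(q)
\]
for large $i$. Assign to $q$ an index $j$ by \eqref{near}; it is counted in $\SA(5R)$. By Lemma \ref{hor}, each $j$ receives at most $C$ ends at each dyadic scale $1/k(q)\ge cr_j$, with $C$ independent of $\Lambda$. Hence $\sum k(q)\le C\SA(5R)$. Each end serves at most two cuts, so \eqref{key} follows.
\end{proof}

\begin{rmk}
When $\sigma=0$, Theorem \ref{str} says that a non-flat entire graph would be an elastica cylinder. That surface has pairs of opposite normals, so this recovers the theorem of \cite{LS}.
\end{rmk}

\section{Proof of the main result}

\begin{prop}\label{curv}
An entire graph in $\R^3$ solving \eqref{eq} with $\tau>0$ has bounded curvature.
\end{prop}

\begin{proof}
Constants may now depend on $\tau$ and $p$. By Theorem \ref{str}, the ends of maximal wrinkles have $\sigma/\eps\le k\le\Lambda_0\sigma$. By Lemma \ref{growth} and \eqref{slow}, $\Psi$ is bounded on each maximal wrinkle, and $\Psi\le C$ if it has an end. By \eqref{mono} and $\tau>0$, each wrinkle has finite horizontal length. By \eqref{hk} it stays in a compact part of the graph, where $V/k$ has a positive lower bound. So its parameter length is finite, and it has two ends. Thus on every maximal wrinkle $\Psi$, the horizontal length and the flux are at most $C$.

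Fix a large $k_1$. If a wrinkle contains a point with $k\ge k_1$, then \eqref{hk} shows that its horizontal length is at least $c$. Applying Lemma \ref{hor} to the ends, we find that at most $C$ such wrinkles pass over any unit disc. Their total horizontal length is at most $C$.

Theorem \ref{str} holds for every small $\eps$. So rescalings at any sequence of points with $k\to\infty$ converge to an elastica cylinder. On it $\Psi=0$, so that $\phi/H$ is constant, the rulings are horizontal and $v=H^2/2$. If $k_1$ is large, it follows that at nodal points with $k\ge k_1$ we have $V\ge c$, and the tangent of the nodal curve is within $\frac1{100}$ of $\pm e_3\times\nu$.

Suppose $k(q_j)\to\infty$. Fix an integer $Z$, and choose $Z$ nodal points near $q_j$ which converge to different nodal lines of the limit cylinder. Follow the wrinkle through each of them for a small fixed arclength $l_0$ in both directions. Since $1/k$ is Lipschitz, $k\ge k_1$ on these arcs. Estimate \eqref{straight} holds on them, so they are nearly straight: every chord is at least half as long as its subarc. If two chosen points lay on one of these arcs, they would be joined along it at bounded rescaled distance, and would converge to the same nodal line. So the middle halves of the arcs are disjoint for large $j$. Each has horizontal length at least $cl_0$, whence $Z\le C$. As $Z$ was arbitrary, this is a contradiction.
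\end{proof}

In $\R^{d+1}$ the Euler--Lagrange equation is $\Delta H+(|A|^2-\frac12H^2)H=\tau H+p$. The identities \eqref{basic} and $\dv J=v(\tau H+p)$ are unchanged.

\begin{prop}\label{bdd}
Let $\tau>0$. If an entire graph over $\R^d$ with bounded second fundamental form solves this equation, then $p=0$ and $H\equiv0$.
\end{prop}

\begin{proof}
Write $dX=v\,d\mu$ for Lebesgue measure on $\R^d$. By elliptic regularity $\nabla H$ is bounded. For a standard cutoff $\eta(X)$ at scale $R$,
\[
\int(\tau H+p)\eta\,dX=-\int\big(2\IP{\nabla H}{\nabla\eta}+H\Delta\eta\big)dX+\frac12\int H^2\IP{\nabla z}{\nabla\eta}d\mu .
\]
The right side is $O(R^{d-1})$, since $|\IP{\nabla z}{\nabla\eta}|\le v|D\eta|$. So is $\int H\eta\,dX$, since $H$ is the divergence of a bounded field on $\R^d$. Hence $p=0$.

Choose $0<a<1$ with $a|A|^2\le\tau$. Put $G=|H|^{1+a}$ and
\[
Y=v\nabla G-G\nabla v-\frac{HG}{2+a}\nabla z .
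\]
Using \eqref{basic}, and smoothing $G$ at $H=0$, we find in distributions
\begin{align*}
\dv Y\ge v\Big[&a(1+a)|H|^{a-1}|\nabla H|^2+\big((1+a)\tau-a|A|^2\big)G\\
&+\Big(\frac{1+a}2-\frac1{2+a}\Big)H^2G\Big].
\end{align*}
The last coefficient is positive. Test with $\eta=\exp(-\vartheta\sqrt{1+|X|^2})$ for small $\vartheta$, and integrate the term $G\nabla v$ by parts as above. All integrals converge, and
\[
a\int\big(|H|^{a-1}|\nabla H|^2+\tau G\big)\eta\,dX\le C\vartheta\int\big(|H|^a|\nabla H|+G\big)\eta\,dX .
\]
For small $\vartheta$ the right side can be absorbed, so $G\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed planes and spheres solve \eqref{EL}. Conversely, an entire graph solving \eqref{EL} has $\lambda_2=0$ and is minimal, by Propositions \ref{curv} and \ref{bdd}. It is a plane by Bernstein's theorem.

Now let $\Sigma$ be closed, with $u=-\IP f\nu>0$. Put $\psi=u-\frac14H|f|^2$. As for \eqref{cons}, one computes $L\psi=-\frac14|f|^2LH$, and so
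\[
\dv(\psi\nabla H-H\nabla\psi)=u(\tau H+p).
\]
Integrating over $\Sigma$ gives $2\tau\mu(\Sigma)+3p\operatorname{Vol}\Sigma=0$, so $p<0$. Next integrate over $\{H<-\delta\}$, for regular values $-\delta\uparrow0$. There $\psi>0$, and we obtain
\[
\int_{\{H<-\delta\}}u(\tau H+p)\,d\mu\ge\delta\int_{\{H<-\delta\}}\Delta\psi\,d\mu\longrightarrow0 .
\]
The integrand on the left is negative, so $H\ge0$. At a zero of $H$ we would have $\Delta H=p<0$, so $H>0$.

For a closed embedded surface with $H>0$, the Heintze--Karcher inequality \cite{Ros87} states that $\int2H^{-1}d\mu\ge3\operatorname{Vol}\Sigma$. Dividing \eqref{eq} by $H$ and integrating,
\[
\int_\Sigma\big(|\nabla\log H|^2+|A^o|^2\big)d\mu=\tau\mu(\Sigma)+p\int_\Sigma\frac{d\mu}H\le\tau\mu(\Sigma)+\frac32p\operatorname{Vol}\Sigma=0 .
\]
So $\Sigma$ is a round sphere, and \eqref{EL} gives its radius.
\end{proof}

\appendix
\section{Selected proofs}

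\begin{proof}[Proof of Lemma \ref{jac}, cf.\ {\cite[Lemma 2.4]{LS}}]
By translation invariance, $v$ solves the linearisation $\mathcal Lv=0$ of \eqref{eq}. The operator $\mathcal L$ has principal part $\Delta^2$, and its coefficients are bounded with all derivatives in graph charts of uniform size. Interior estimates bound $v$ and its derivatives by the $L^1$ norm of $v$ on a larger ball.

On a coordinate disc of radius $r_0$ put $g=(r_0^2-|X|^2)_+$. For large $j$,
\[
\mathcal L^*(g^j)=j^4|\nabla g|^4g^{j-4}+O(j^3g^{j-4})\ge g^{j-4}\qquad\text{on }\{|X|\ge r_0/4\}.
\]
Since $v\ge0$ and $\int v\,\mathcal L^*(g^j)\,d\mu=0$, the integral of $v$ over $\{|X|<r_0/2\}$ is bounded by a multiple of its integral over $\{|X|<r_0/4\}$. A chain of discs gives the first estimate.

As $v\ge0$ and $\nabla^2v$ is bounded, Taylor's formula gives $|\nabla v|^2\le Cv$. At a zero of $H$, \eqref{basic} gives $2|\nabla v|^2=|A|^2(1-v^2)$. This proves the second estimate where $v\le\frac12$, and elsewhere it is trivial.
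\end{proof}

\begin{lem}\label{L1}
On smoothly converging strips, let $\psi_i$ be smooth up to the boundary, with $L\psi_i\to0$ locally uniformly. Suppose that the $\psi_i$ and their boundary values are locally bounded in $L^1$. Then a subsequence converges in $L^1_{\rm loc}$ up to the boundary, and in $C^1_{\rm loc}$ inside. The limit satisfies Green's formula, with the limit measures as boundary values.
\end{lem}

\begin{proof}
Let $\xi$ be a cutoff along the strip. Given $g\in L^3$, solve $\Delta w=g$ with zero boundary values on a smooth bounded subdomain containing the part of the strip where $\xi\ne0$. Then $\|w\|_{C^1}\le C\|g\|_{L^3}$. Green's formula for $\psi_i$ and $\xi w$ gives $|\int\xi\psi_ig\,d\mu|\le C\|g\|_{L^3}$. So the $\psi_i$ are locally bounded in $L^{3/2}$ up to the boundary. Together with interior estimates this gives the convergence, and Green's formula passes to the limit.
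\end{proof}

\end{document}
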